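\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\fS{\mathfrak S}
\def\cS{\mathscr S}
\def\rS{\overline{\mathscr S}}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\BZ{\mathbb Z}
\def\BP{\mathbb P}
\def\BA{\mathbb A}
\def\id{\mathrm{id}}
\def\rot{\mathrm{rot}}
\def\RT{\mathrm{RT}}
\def\gl{\mathrm{gl}}
\def\lt{\mathrm{lt}}
\def\tr{\mathrm{tr}}
\def\rtr{\overline{\mathrm{tr}}}
\def\rT{\overline\Theta}
\def\ot{\otimes}
\def\rev{\overleftarrow}
\def\bla{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}

\begin{document}

\title[The kernel of the $SL_n$ quantum trace]{Reduced stated $SL_n$-skein algebras and the kernel of the quantum trace}
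\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino and L\^e proved that the splitting homomorphism and the quantum trace are injective on the reduced stated $SL_2$-skein algebra. We determine when this remains true for $SL_n$. If every component of the surface has boundary, both maps are injective for all $n$ and all ground rings, which proves a conjecture of L\^e and Yu for these surfaces. On a punctured surface without boundary they are injective if and only if the quantum factorial $[\lfloor n/2\rfloor]!$ is invertible in the ground ring. On such surfaces the conjectures of L\^e--Sikora and L\^e--Yu therefore fail for every $n\ge4$, and the skein algebra over Laurent polynomials has torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a pair of theorems of Costantino and L\^e \cite[Theorems 7 and 9]{CL}: the reduced stated $SL_2$-skein algebra of a surface embeds in that of the surface cut along an ideal arc, and hence in a quantum torus. Their proof uses the basis of simple diagrams, which has no known analogue for general $SL_n$. We replace the basis by highest weight vectors and find the exact range in which the two theorems hold.

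\subsection{Skein algebras}
Fix $n\ge2$. Let $\Lambda=\BZ[\hat q^{\pm1}]$, $q=\hat q^{2n^2}$, $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[m]!=[1]\cdots[m]$. The ground ring $R$ is any commutative $\Lambda$-algebra.

To a punctured bordered surface $\fS$, L\^e and Sikora \cite{LS} associate the stated $SL_n$-skein algebra $\cS(\fS)$. When $\partial\fS=\emptyset$ it is a version of Sikora's algebra of webs \cite{Si}. Cutting $\fS$ along an ideal arc $c$ gives a surface $\fS'$ and a splitting homomorphism $\Theta_c:\cS(\fS)\to\cS(\fS')$. They proved that $\Theta_c$ is injective when $\fS$ is \emph{essentially bordered}, meaning that each component has non-empty boundary, and conjectured that it is always injective.

\subsection{Reduced skein algebra and quantum trace}
The reduced algebra $\rS(\fS)$ is the quotient of $\cS(\fS)$ by the ideal generated by the bad arcs. For a triangulation $\cE$, L\^e and Yu \cite{LY} constructed a quantum trace $\rtr_\cE$ from $\rS(\fS)$ to the Fock--Goncharov quantum torus. For essentially bordered $\fS$ they also constructed an extended trace $\tr_\cE$ on $\cS(\fS)$. They conjectured that both maps are injective, and that $\rS(\fS)$ is a domain, whenever $R$ is a domain.

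\begin{thm}[Theorem \ref{t.bordered}]\label{T1}
Let $\fS$ be essentially bordered, with a triangulation $\cE$. For every $n$ and every $R$, the following maps are injective:
\begin{enumerate}
\item[(a)] the quantum trace $\rtr_\cE$ on $\rS(\fS)$;
\item[(b)] the reduced splitting homomorphism $\rT_c:\rS(\fS)\to\rS(\fS')$, for any non-trivial ideal arc $c$;
\item[(c)] the extended quantum trace $\tr_\cE$ on $\cS(\fS)$.
\end{enumerate}
In particular, $\rS(\fS)$ is a domain if $R$ is.
\end{thm}

Interior punctures are allowed. When there are none, $\rtr_\cE$ factors through the $A$-version of the quantum trace \cite{LY}, which is therefore injective too. Thus the \emph{projected} skein algebra of \cite{HW,CHW}, defined by dividing out the kernel of that map, is $\rS(\fS)$ itself. The quantum cluster structures found in those papers consequently apply to the reduced algebra.

\subsection{Highest weight skeins}
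Each boundary edge makes $\cS(\fS)$ a comodule over $\cO_q(SL_n)$. Let $\cS^+(\fS)$ be the subalgebra spanned by the elements which are highest weight vectors at all edges.

\begin{thm}[Proposition \ref{p.local} and Theorem \ref{t.bordered}]\label{T2}
For $\fS$ as in Theorem \ref{T1}, the projection embeds $\cS^+(\fS)$ in $\rS(\fS)$. Every element of $\rS(\fS)$ has the form $D^{-1}x$, where $x,D\in\cS^+(\fS)$ and $D$ is a product of principal quantum minors of corner arcs.
\end{thm}

\subsection{Surfaces without boundary}
In this case $\rS(\fS)=\cS(\fS)$, and the answer depends on the ground ring.

\begin{thm}[Proposition \ref{p.kernel}, Theorems \ref{t.positive} and \ref{t.negative}]\label{T3}
Let $\fS$ be a connected punctured surface without boundary, other than the once-punctured sphere. All the maps $\Theta_c$ have the same kernel $K(\fS)$. If $\fS$ is triangulable, this is also the kernel of every $\rtr_\cE$, and of $\rT_c$ for every non-trivial $c$. One has
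\[
K(\fS)=0\quad\Longleftrightarrow\quad [\lfloor n/2\rfloor]!\ \text{ is invertible in }R.
\]
For $R=\Lambda$ and $n\ge4$, the kernel $K(\fS)$ is the torsion submodule of $\cS(\fS)$, and it is non-zero.
\end{thm}

The condition is empty exactly when $n\le3$. For $n=4$ an element of the kernel is easy to describe. Let $\alpha$ be the closure in an annulus of $q\,\id-q^{1/4}\sigma$, where $\sigma$ is the positive crossing of two strands, and let $\rev\alpha$ be $\alpha$ with its orientation reversed. Then $\alpha-\rev\alpha$ is always in the kernel, and it vanishes only if $q+q^{-1}$ is invertible. It is non-zero, for instance, over $\mathbb C$ at $q=\sqrt{-1}$.

\subsection{Related results}
Injectivity of $\rtr_\cE$ was known for $n=2$ \cite{BW,CL}, for $n=3$ \cite{Ki,LY}, and for polygons \cite{LY}; see \cite{CHW} for a recent account. Theorem \ref{T1}(c) was known for $n=2$ \cite{LY2} and for surfaces with no interior puncture \cite{LY}. For surfaces without boundary, injectivity of $\Theta_c$ was known for $n=2,3$ \cite{Le,Hi}, over the field of rational functions \cite{BFR}, and over $\mathbb C$ at $\hat q=1$ \cite{Wa}. For the twice-punctured sphere it was known over $\mathbb C$ away from finitely many roots of unity \cite{CD}. We use the results of \cite{LY} on the triangle as an input.

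For $n=2$, Theorem \ref{T2} corresponds to the identification in \cite{LY2} of the reduced algebra with a localization of Muller's algebra \cite{Mu}. Our computation in the triangle is close to the normalization of quantum configurations of decorated flags, carried out for generic $q$ by Ishibashi and Oya \cite{IO}. The use of tilting modules in Section \ref{s.punctured} follows ideas from Donkin's work on matrix invariants \cite{D1} and from the cellular structures of \cite{AST}. Section \ref{s.torsion} was suggested by the classical fact that traces do not generate matrix invariants in small characteristic.

\section{Stated skein algebras}

This section fixes the notation and states the results of \cite{LS,LY} that we use.

\subsection{Notations}
We write $x\doteq y$ if $x=\pm\hat q^my$ for some $m\in\BZ$, and we put $\bar i=n+1-i$ and $s=(-1)^{n-1}$. The weight lattice $L$ is generated by $w_1,\dots,w_n$ with $\sum w_i=0$. It has the dominance order, the fundamental weights $\varpi_j=w_1+\dots+w_j$, and the order-preserving involution $w_i^*=-w_{\bar i}$.

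The next standard lemma lets us pass from fields to rings.

\begin{lemma}\label{l.fibre}
Let $\phi:M\to F$ be $R$-linear, where $F$ is free and $M$ is finitely generated or projective. If $\phi\ot R/\mathfrak m$ is injective for every maximal ideal $\mathfrak m$, then $\phi$ is injective.
\end{lemma}
\begin{proof}
We may assume that $R$ is local. A projective module is then free, hence a union of finitely generated direct summands, so we may assume that $M$ is finitely generated. Lift a basis of $M/\mathfrak mM$ to a surjection $R^d\to M$. The composite $R^d\to F$ has an invertible $d\times d$ minor. Hence it is injective, and so is $\phi$.
\end{proof}

\subsection{Surfaces and webs}
A \emph{punctured bordered surface} is a compact oriented surface with finitely many points removed, at least one from each boundary circle. The components of its boundary are its \emph{edges}. The disk with $m$ edges is $\BP_m$. An ideal arc is \emph{trivial} if it cuts off a monogon $\BP_1$. Triangulations may contain self-folded triangles.

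A \emph{web} in $\fS\times(-1,1)$ is a framed oriented graph, possibly with circle components, whose interior vertices are $n$-valent sinks or sources with cyclically ordered legs. Its endpoints lie over the edges, at distinct heights over each edge. In a \emph{stated} web they are labelled by $1,\dots,n$. The algebra $\cS(\fS)$ is spanned by isotopy classes of stated webs, multiplied by stacking, modulo local relations. With $\sigma$ the positive crossing, the first three relations are
\begin{equation}\label{e.homfly}
q^{\frac1n}\sigma-q^{-\frac1n}\sigma^{-1}=(q-q^{-1})\,\id,\qquad
\text{positive kink}=sq^{n-\frac1n},\qquad \text{trivial loop}=s[n].
\end{equation}
Thus the elements $T_i=q^{1/n}\sigma_i$ satisfy the relations of the Hecke algebra $H_m$ on $m$ parallel strands. Its antisymmetrizer
\begin{equation}\label{e.A}
A_m=q^{\binom m2}\sum_{w\in S_m}(-q)^{-l(w)}T_w=q^{-\binom m2}\sum_{w\in S_m}(-q)^{l(w)}T_w^{-1}
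\end{equation}
satisfies $T_iA_m=-q^{-1}A_m$ and $A_m^2=[m]!A_m$. Regard the two kinds of vertices as morphisms $\iota:\emptyset\to{\uparrow^n}$ and $\kappa:{\uparrow^n}\to\emptyset$. The fourth relation is
\begin{equation}\label{e.vertex}
\iota\circ\kappa=(-1)^{\binom n2}A_n.
\end{equation}
The remaining relations take place at $\partial\fS$, and we use them only through the facts quoted below. The construction commutes with change of ground ring.

\subsection{The bigon and the splitting homomorphism}
Let $\cO=\cO_q(SL_n)$, with generators $u_{ij}$, coproduct $\Delta$, counit $\epsilon$ and antipode $S$. The following results are from \cite{LS}; see also \cite[Sections 4 and 6]{LY}.

\begin{itemize}
\item[(S1)] The algebra homomorphism $\Theta_c$ cuts a web along $c$ and sums over all states of the new endpoints that agree on the two sides. Splittings along disjoint arcs commute. If $\fS$ is essentially bordered, then $\cS(\fS)$ is a free $R$-module and $\Theta_c$ is injective.
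\item[(S2)] One has $\cS(\BP_1)=R$ and $\cS(\BP_2)=\cO$. The generator $u_{ij}$ is the arc oriented from left to right, with left state $i$ and right state $j$, and $\Delta$ is the splitting map. The reversed arc satisfies $\rev u_{ij}\doteq S(u_{\bar j\bar i})$, with equality if $i=j$.
\end{itemize}
If (S1) is quoted over domains only, it extends to all $R$ by base change and Lemma \ref{l.fibre}.

Let $\pi_\pm:\cO\to\cO_\pm$ be the Hopf quotients
\[
\cO_+=\cO/(u_{ij}:i>j),\qquad \cO_-=\cO/(u_{ij}:i<j).
\]
Both are free over $R$ and contain group-like elements $t^\lambda$, $\lambda\in L$, with $t^{w_i}=u_{ii}$. Reversal of orientation is a Hopf automorphism of $\cO$ which preserves the kernels of $\pi_+$ and $\pi_-$. The half-turn of the bigon is an algebra automorphism $\rot$, with $\rot(u_{ij})=\rev u_{ji}$. It preserves $\epsilon$, exchanges the two kernels, and sends $t^\lambda$ to $t^{\lambda^*}$. Over a field, density of the big cell \cite[Section 8.1]{PW} says that
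\begin{equation}\label{e.gauss}
(\pi_-\ot\pi_+)\Delta\quad\text{and}\quad(\pi_+\ot\pi_-)\Delta\quad\text{are injective.}
\end{equation}

\subsection{Corner arcs and the reduced algebra}
Assume that no component of $\fS$ is a monogon. A small arc around a boundary puncture $v$ is a \emph{corner arc}. Its neighborhood is identified with the bigon, using the direction of rotation about $v$ fixed in \cite{LY}. In this way the corner has a \emph{left edge} and a \emph{right edge}, which may coincide. Every edge is the left edge of one corner and the right edge of one corner.

The copies of $u_{ij}$ and $\rev u_{ij}$ at $v$ are called \emph{bad} if $i<j$ and \emph{diagonal} if $i=j$. The algebra $\rS(\fS)$ is the quotient of $\cS(\fS)$ by the two-sided ideal generated by the bad arcs. If the two edges at $v$ are distinct, the corner gives an algebra map $C_v:\cO\to\cS(\fS)$, which descends to $\bar C_v:\cO_-\to\rS(\fS)$. A corner arc in a diagram is \emph{innermost} if the closed triangle it cuts off meets no other part of the diagram.

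\begin{itemize}
\item[(S3)] For distinct corners $v,v'$ of $\BP_3$, the map $f\ot g\mapsto C_v(f)C_{v'}(g)$ is a linear isomorphism $\cO\ot\cO\to\cS(\BP_3)$ \cite{LS}.
\item[(S4)] Let $W$ be a stated diagram with an innermost corner arc of states $(i,j)$, and let $W'$ be obtained by changing the heights of the ends of this arc. For some $m$, the difference $W-\hat q^mW'$ is a linear combination of diagrams that differ from $W'$ only in their states, and in which the arc has states $(i',j')\ne(i,j)$ with $i'\le i$ and $j'\ge j$. This is the triangularity of the $R$-matrix; see \cite[Lemma 4.7 and the proof of Lemma 7.2]{LY}.
\item[(S5)] For non-trivial $c$, the map $\Theta_c$ descends to $\rT_c:\rS(\fS)\to\rS(\fS')$ \cite[Section 7]{LY}.
\item[(S6)] There is an algebra map, defined over $\Lambda$, from $\rS(\BP_3)$ to a quantum torus $\mathbb T$. Over a field, this map and $\bar C_v:\cO_-\to\rS(\BP_3)$ are both injective \cite[Sections 8 and 10]{LY}.
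\end{itemize}

\begin{lemma}\label{l.corner}
Let $W$ consist of an innermost corner arc $C$ and a stated diagram $W_0$, with arbitrary heights. In $\rS(\fS)$ one has $W=0$ if $C$ is bad, and $W\doteq CW_0\doteq W_0C$ if $C$ is diagonal.
\end{lemma}
\begin{proof}
Use (S4) to move $C$ above, or below, everything else. Each resulting term is a product with a corner arc as a factor. If $i\le j$, this factor is bad in all the correction terms.
\end{proof}

\subsection{The quantum trace maps}
Let $\Theta_\cE$ be the splitting along all interior arcs of a triangulation $\cE$. The quantum trace of \cite{LY} is the composite
\[
\rtr_\cE:\rS(\fS)\xrightarrow{\ \rT_\cE\ }\bigotimes_{\text{faces}}\rS(\BP_3)\longrightarrow\bigotimes_{\text{faces}}\mathbb T .
\]
Its image lies in the Fock--Goncharov subtorus.

For essentially bordered $\fS$, attach a triangle to each edge to obtain $(\fS^*,\cE^*)$. Embed $\fS$ in $\fS^*$ by pushing each edge across its triangle onto one of the two new edges, always on the same side. The extended trace $\tr_\cE$ is the induced map $\cS(\fS)\to\rS(\fS^*)$ followed by $\rtr_{\cE^*}$.

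\section{Highest weight skeins}

We show that the leading term of a split skein is a highest weight vector. We then show that every element of the reduced algebra becomes a sum of highest weight vectors after multiplication by a unit.

\subsection{Definition}
Give an endpoint of state $j$ the weight $w_j$ if its strand points towards the edge, and $w_j^*$ otherwise. Each edge $e$ thereby defines an $L$-grading of $\cS(\fS)$. Bad arcs are homogeneous, so these gradings descend to $\rS(\fS)$.

Splitting off a bigon along $e$ defines a coaction $\Delta_e:\cS(\fS)\to\cS(\fS)\ot\cO$. It is an algebra map, and it commutes with the coactions and gradings at the other edges. Explicitly, let $V$ and $\rev V$ be the comodules with basis $v_1,\dots,v_n$ and coactions $v_j\mapsto\sum v_i\ot u_{ij}$ and $v_j\mapsto\sum v_i\ot\rev u_{ij}$. The states of a web at $e$, read from top to bottom, form a basis of a tensor product of copies of $V$ and $\rev V$. The map $\Delta_e$ acts on them by the tensor product coaction.

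Put $\Delta_e^+=(\id\ot\pi_+)\Delta_e$. Lowering a state raises its weight. Hence, for $x$ of weight $\lambda$ at $e$,
\begin{equation}\label{e.tri}
\Delta_e^+(x)=x\ot t^\lambda+(\text{terms whose first factor has weight}>\lambda\text{ at }e).
\end{equation}
We call $x$ \emph{highest at $e$} if $\Delta_e^+(x)=x\ot t^\lambda$, and we use the same word in any comodule. The homogeneous elements that are highest at every edge span a subalgebra $\cS^+(\fS)$. If $\partial\fS=\emptyset$, then $\cS^+(\fS)=\cS(\fS)$.

In the bigon, the coaction at the left edge is $f\mapsto\sum f''\ot\rot(f')$, where $\Delta f=\sum f'\ot f''$. So $f$ is highest of weight $\lambda^*$ at the left edge exactly when
\begin{equation}\label{e.left}
(\pi_-\ot\id)\Delta f=t^\lambda\ot f.
\end{equation}

\subsection{Leading terms}
Let $\Theta$ be the splitting along disjoint ideal arcs $c_1,\dots,c_r$, and let $c_i',c_i''$ be the two copies of $c_i$. An element $y=\Theta(x)$ is a sum of components $y_\bmu$, $\bmu\in L^r$, where $y_\bmu$ has weight $\mu_i$ at $c_i'$ and $\mu_i^*$ at $c_i''$. A \emph{leading term} of $y$ is a non-zero component whose index is maximal in the product order.

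\begin{lemma}\label{l.leading}
A leading term of $\Theta(x)$ is highest at all the new edges. If $x$ is highest at an old edge, so is the leading term.
\end{lemma}
\begin{proof}
The state sum in (S1) gives
\[
\Delta_{c_i'}(y)=(\id\ot\rot)\Delta_{c_i''}(y).
\]
Let $y_\bmu$ be a leading term. Take the part of this identity which has weight $\mu_i^*$ at $c_i''$ and weight $\mu_j$ at $c_j'$ for all $j\ne i$. On the left we get $\Delta_{c_i'}(y_\bmu)$. The map $\Delta_{c_i''}$ preserves the weights at all the $c_j'$. By maximality, no weight greater than $\mu_i$ occurs at $c_i'$ on the right. By \eqref{e.tri}, $y_\bmu$ is highest at $c_i'$.

Since $*$ preserves the order, the same argument applies to $c_i''$. Finally, the coaction at an old edge commutes with $\Theta$ and with the new gradings.
\end{proof}

\subsection{Clearing denominators}

\begin{proposition}\label{p.local}
Suppose no component of $\fS$ is a monogon. For each $y\in\rS(\fS)$ there are $x,D\in\cS^+(\fS)$ with $Dy=x$ in $\rS(\fS)$. Here $D$ is a product of principal quantum minors of corner arcs, and is invertible in $\rS(\fS)$.
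\end{proposition}
\begin{proof}
Let $M^I_J=\sum_w(-q)^{l(w)}u_{i_1j_{w(1)}}\cdots u_{i_mj_{w(m)}}$ be the quantum minor with row set $I$ and column set $J$. Let $\xi_J=\sum_w(-q)^{l(w)}v_{j_{w(1)}}\ot\cdots\ot v_{j_{w(m)}}$. Recall that $\Delta M^I_J=\sum_KM^I_K\ot M^K_J$, and that the coaction sends $\xi_J$ to $\sum_K\xi_K\ot M^K_J$. Write $\underline m=\{1,\dots,m\}$.

Every monomial of $M^{\underline m}_J$ other than $u_{11}\cdots u_{mm}$ has a factor $u_{ab}$ with $a<b$. Hence $\pi_-(M^{\underline m}_K)=0$ for $K\neq\underline m$, and similarly $\pi_+(M^K_{\underline m})=0$ for $K\ne\underline m$. It follows that every $M^{\underline m}_J$ is highest at the left edge, that $M^{\underline m}_{\underline m}$ is highest at both edges, and that $\xi_{\underline m}$ is highest. Everything here and below holds equally with reversed orientations.

A \emph{band} at $v$ is a thickened bigon placed along the corner arc, whose two sides occupy height intervals containing no other endpoints. Since the relations are local, a band can be filled with any element of $\cO$. The arcs of a monomial lie at different levels of the band, so any one of them can be drawn nearest to $v$. Lemma \ref{l.corner} therefore gives the following rule in $\rS(\fS)$.

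\begin{itemize}
\item[$(*)$] A diagram with an innermost band filled with $M^{\underline m}_J$ is zero unless $J=\underline m$. In that case the band can be removed, at the cost of a power of $\hat q$ and a left factor equal to the product of the first $m$ diagonal arcs.
\end{itemize}

As $M^{\underline n}_{\underline n}=1$, and diagonal arcs commute up to powers of $\hat q$, all diagonal arcs are invertible in $\rS(\fS)$. A band filled with $M^{\underline m}_{\underline m}$ is thus an element of $\cS^+(\fS)$ whose image is invertible and commutes with every stated diagram up to a power of $\hat q$. Let $\mathcal D$ be the set of products of such elements.

Let $W$ be a stated diagram. We modify it at each endpoint $p$. Suppose $p$ has state $i$ and lies on the right edge of the corner $v$. Add a band at $v$, disjoint in the diagram from $W$ and from the other bands. Put its right side immediately above $p$. Put its left side above all endpoints of $W$ and all right sides of bands. Orient its strands at the right side like the strand at $p$. Now fill the band and restate $p$ according to the tensor
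\begin{equation}\label{e.cramer}
\sum_{j=1}^i(-q)^{i-j}\,M^{\underline{i-1}}_{\underline i\setminus\{j\}}\ot v_j .
\end{equation}
Call the resulting skein $W^+$.

The endpoints of $W^+$ on each edge fall into blocks of consecutive heights. The right side of a band together with $p$ is one block, and its states form the highest vector $\xi_{\underline i}$. The left side of a band is another block, and each minor in \eqref{e.cramer} is highest there. The coaction at an edge is the tensor product of the coactions on its blocks. Hence $W^+\in\cS^+(\fS)$.

Apply $(*)$ to the bands, beginning with the innermost ones. Only the term $j=i$ of \eqref{e.cramer} survives. Thus $W^+\doteq D_WW$ in $\rS(\fS)$ for some $D_W\in\mathcal D$.

Finally, let $y$ be a linear combination of diagrams $W_1,\dots,W_m$, and put $D=\prod_aD_{W_a}$. Then $DW_a\doteq\big(\prod_{b\ne a}D_{W_b}\big)W_a^+$ is in the image of $\cS^+(\fS)$ for each $a$.
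\end{proof}

\section{Surfaces with boundary}

We prove that highest weight skeins survive in the reduced algebra of a triangle, and we deduce Theorems \ref{T1} and \ref{T2}.

\subsection{The bigon}

\begin{lemma}\label{l.bigon}
Let $R$ be a field and let $f\in\cO$.
\begin{enumerate}
\item[(a)] If $f$ is highest of weight $\lambda^*$ at the left edge, then $\pi_-(f)=\epsilon(f)t^\lambda$.
\item[(b)] If $f\ne0$ is highest at the right edge, then $\pi_-(f)\ne0$.
\item[(c)] If $f\neq0$ is highest at both edges, then $\epsilon(f)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply $\id\ot\epsilon$ to \eqref{e.left}. In (b) we have $(\pi_-\ot\pi_+)\Delta f=\pi_-(f)\ot t^\nu$ for some $\nu$, and \eqref{e.gauss} applies. Part (c) follows from (a) and (b).
\end{proof}

\subsection{The triangle}

\begin{proposition}\label{p.triangle}
Let $\fS$ be a disjoint union of triangles. For every $R$, both maps $\cS^+(\fS)\to\rS(\fS)\to\bigotimes\mathbb T$ are injective.
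\end{proposition}
\begin{proof}
First let $R$ be a field and $\fS=\BP_3$. Let $e$ be an edge. It is the right edge of a corner $v$ and the left edge of a corner $v'$. Identify $\cS(\BP_3)$ with $\cO\ot\cO$ by (S3). The coaction at $e$ is the tensor product of the coactions at the right edge of the first factor and at the left edge of the second. The other two edges of $\BP_3$ correspond to the two remaining edges of the bigons.

Let $0\neq x\in\cS^+(\BP_3)$ be homogeneous, of weight $\rho$ at $e$. Then $x\in F\ot G$, where $F\subset\cO$ is the space of elements highest of some weight $\lambda^*$ at the left edge, and $G\subset\cO$ is the space of elements highest of some weight $\nu$ at the right edge. By Lemma \ref{l.bigon}(a), the image of $x$ in $\rS(\BP_3)$ is
\begin{equation}\label{e.image}
\bar C_v(t^\lambda)\,\bar C_{v'}(\pi_-(g)),\qquad\text{where } g=(\epsilon\ot\id)(x)\in G .
\end{equation}

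We claim that $g\ne0$. Using the weights at $e$, write $x=\sum x_\mu$ with $x_\mu\in F_\mu\ot G_{\rho-\mu}$. Choose $\mu$ maximal with $x_\mu\ne0$. In the equation $\Delta_e^+(x)=x\ot t^\rho$, collect the terms whose $G$-factor has weight $\rho-\mu$. By \eqref{e.tri}, $x_{\mu'}$ can contribute only if $\mu'\ge\mu$, so only $x_\mu$ does. The resulting equation says that $x_\mu\in F'\ot G$, where $F'\subset F_\mu$ is the subspace of elements highest at the right edge. By Lemma \ref{l.bigon}(c), $\epsilon$ is injective on $F'$. Hence $(\epsilon\ot\id)(x_\mu)\ne0$. This is the component of $g$ in $G_{\rho-\mu}$, so the claim holds.

The first factor in \eqref{e.image} is invertible, and the second is non-zero by Lemma \ref{l.bigon}(b) and (S6). Since the projection is graded, $\cS^+(\BP_3)\to\rS(\BP_3)$ is injective. Using (S6) and taking tensor products, we find that $\rtr:\cS^+(\fS)\to\bigotimes\mathbb T$ is injective over every field, for any union $\fS$ of triangles.

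Now let $R$ be arbitrary. Let $M$ be the summand of $\cS(\fS)$ with given weights $\lambda_e$ at the edges. It is projective. The map
\[
x\longmapsto\big(\rtr(x),\ (\Delta_e^+(x)-x\ot t^{\lambda_e})_e\big)
\]
from $M$ to a free module commutes with base change, and it is injective over every field. By Lemma \ref{l.fibre} it is injective. So $\rtr$ is injective on $\cS^+(\fS)$.

Finally, suppose $y\in\rS(\fS)$ and $\rtr(y)=0$. Write $Dy=x$ as in Proposition \ref{p.local}. Then $\rtr(x)=0$, so $x=0$, and hence $y=0$.
\end{proof}

\begin{remark}\label{r.lowest}
Define \emph{lowest} vectors by using $\pi_-$ in place of $\pi_+$. Lemma \ref{l.leading} holds for them, with minimal components. Lemma \ref{l.bigon} holds with left and right exchanged, by the second half of \eqref{e.gauss}. Exchanging the roles of $v$ and $v'$ in the proof above shows that, over a field, the lowest vectors of $\cS(\BP_3)$ also embed in $\rS(\BP_3)$.
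\end{remark}

\subsection{Injectivity of the quantum trace}

\begin{proposition}\label{p.same}
Let $\cE$ be a triangulation of $\fS$, where $\partial\fS$ may be empty. If $x\in\cS^+(\fS)$ and $\rtr_\cE(x)=0$, then $\Theta_\cE(x)=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{p.triangle}, $\rT_\cE(x)=0$. This condition passes to homogeneous components, so we may assume that $x$ is homogeneous. If $\Theta_\cE(x)\ne0$, choose a leading term. It is highest at all edges of all faces by Lemma \ref{l.leading}. Its image in the reduced algebra is a homogeneous component of $\rT_\cE(x)=0$. This contradicts Proposition \ref{p.triangle}.
\end{proof}

\begin{theorem}\label{t.bordered}
Let $\fS$ be essentially bordered, with a triangulation $\cE$, and let $c$ be a non-trivial ideal arc. The maps $\cS^+(\fS)\to\rS(\fS)$, $\rtr_\cE$, $\rT_c$ and $\tr_\cE$ are injective.
\end{theorem}
\begin{proof}
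By (S1) and Proposition \ref{p.same}, the quantum trace is injective on $\cS^+(\fS)$. This gives the first assertion. The second follows from Proposition \ref{p.local}, exactly as for triangles.

If $c$ is parallel to an edge, then $\id\ot\epsilon$ is a left inverse of $\rT_c$, because $\epsilon$ vanishes on bad arcs. Otherwise $c$ belongs to a triangulation, whose quantum trace is injective and factors through $\rT_c$.

For $\tr_\cE$ we may assume that $R$ is a field, by Lemma \ref{l.fibre}. Let $\Theta$ split $\fS$ along the interior arcs of $\cE$ and along one arc parallel to each edge. The pieces are the faces of $\cE$ and one bigon for each edge. The map $\tr_\cE$ is the composite of $\Theta$, the maps $C_v$ which place each bigon at a corner of its attached triangle, and the quantum traces of all the triangles.

Suppose first that the inner side of each bigon becomes the right edge of that corner. For $x\ne0$ we have $\Theta(x)\ne0$. A leading term is highest at all edges of the faces of $\cE$ and at the inner sides of the bigons. By Proposition \ref{p.triangle}, Lemma \ref{l.bigon}(b) and (S6), its image in the tensor product of the reduced algebras of the triangles is non-zero. This image is a graded component of the image of $x$. Hence $\tr_\cE(x)\ne0$ by (S6). If the inner sides become left edges, use Remark \ref{r.lowest} instead.
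\end{proof}

\section{Surfaces without boundary}\label{s.punctured}

In this section and the next, $\fS$ is as in Theorem \ref{T3} and $k=\lfloor n/2\rfloor$. Here we prove that the splitting map is injective when $[k]!$ is invertible.

\subsection{The kernel}

\begin{proposition}\label{p.kernel}
The splitting maps along all non-empty finite families of disjoint ideal arcs have the same kernel $K(\fS)$. If $\fS$ is triangulable, then $K(\fS)=\ker\rtr_\cE=\ker\rT_c$ for every triangulation $\cE$ and every non-trivial $c$.
\end{proposition}
\begin{proof}
After one cut the surface is essentially bordered, so further cuts do not change the kernel, by (S1). Any two ideal arcs are, after an isotopy, disjoint from a common small trivial arc. This proves the first assertion, which was also observed in \cite{LS}. Proposition \ref{p.same} gives $\ker\rtr_\cE=K(\fS)$. If $c\in\cE$, then $\ker\Theta_c\subset\ker\rT_c\subset\ker\rtr_\cE$.
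\end{proof}

\subsection{Webs and comodules}
For a word $X$ in $\uparrow,\downarrow$, let $V(X)$ be the corresponding tensor product of copies of $V$ and $\rev V\cong V^*$. An unstated web $g$ in the bigon defines a comodule map $\RT(g)$ between two such products. Its matrix entries are the counits of the statings of $g$. This is the Reshetikhin--Turaev functor \cite{LS}. By the counit axiom, attaching $g$ to an edge of another web has the effect of applying $\RT(g)$ to the states. Rotating $g$ by a half-turn transposes its matrix.

We need three results from representation theory. They hold for every invertible $q$.

\begin{itemize}
\item[(F1)] Over any $R$, the kernel of $H_m\to\mathrm{End}(V^{\ot m})$ is the ideal generated by $A_{n+1}$, and is zero if $m\le n$ \cite{Ha}.
\item[(F2)] Over a field, every comodule map $V(X)\to V(Y)$ is a linear combination of maps $\RT(g)$. By duality and braiding this reduces to tensor powers of $V$. There it is the multilinear part of the first fundamental theorem for $\cO_q(SL_n)$ \cite{GLR}, which says that the coinvariants are generated by contractions and $n\times n$ quantum minors.
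\item[(F3)] Over a field, the class of finite-dimensional \emph{tilting} comodules contains $R$, $V$ and $V^*$, and is closed under direct sums, summands and tensor products. Higher Ext groups between tilting comodules vanish. The indecomposable ones $T(\mu)$ are indexed by their highest weights. Suppose $M$ is tilting, its weights are at most $\lambda$, and its $\lambda$-weight space is a line. Then this line generates a Weyl subcomodule $M^\circ$, and there is an exact sequence
\[
0\to M^\circ\to M\to M^1\to\dots\to M^d\to0
\]
in which the $M^j$ are tilting with weights less than $\lambda$. See \cite[Chapters 3, 4 and the Appendix]{D2} and \cite{Pa}.
\end{itemize}

\subsection{Relations inside closed webs}
Call a linear combination of webs in a cube \emph{null} if every way of completing it to a closed web gives zero in $\cS(\fS)$. Null combinations are stable under composition and tensor product with arbitrary webs. We write $\equiv$ for equality modulo null combinations.

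\begin{proposition}\label{p.null}
Suppose $[k]!$ is invertible. If $\RT(f)=0$, then $f$ is null.
\end{proposition}
\begin{proof}
\emph{Step 1: $T_i\iota\equiv-q^{-1}\iota$.} A closed web has equally many vertices of the two kinds. So every completion of $\iota$ contains a vertex $\kappa$. We can drag this vertex through the complement of the web until it forms $\iota\circ\kappa$ with the given one. Now apply \eqref{e.vertex} and $T_iA_n=-q^{-1}A_n$. In particular, $A_j$ applied to $j$ adjacent legs of $\iota$ acts as $[j]!$.

\emph{Step 2: $A_{n+1}\equiv0$.} By \eqref{e.homfly} and \eqref{e.A}, closing an outer strand of $A_m$ gives
\[
s\big(q^{m-1}[n]-q^n[m-1]\big)A_{m-1}=s[n-m+1]A_{m-1}.
\]
By \eqref{e.vertex}, a sink and a source joined by $j$ parallel strands are therefore equal to $(-1)^{\binom n2}s^j[j]!A_{n-j}$.

Put $b=k$ and $a=n-1-b\le k$. Writing $1_j$ for $j$ parallel strands, consider
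\[
Z=(-1)^{\binom n2}(1_{b+1}\ot\kappa\ot1_{a+1})\circ(\iota\ot1_1\ot\iota).
\]
The middle vertex is joined to the left one by $a$ strands and to the right one by $b$ strands. Eliminating either pair gives
\begin{equation}\label{e.Z}
Z=s^a[a]!\,(A_{b+1}\ot1_{a+1})(1_1\ot\iota)=s^b[b]!\,(1_{b+1}\ot A_{a+1})(\iota\ot1_1).
\end{equation}
Let $y_j=T_j\cdots T_1(1_1\ot\iota)$ for $0\le j\le n$. An isotopy shows that $y_n=q\,(\iota\ot1_1)$. Put
\[
Y_1=\sum_{j=0}^b(-q)^{-j}y_j,\qquad Y_2=\sum_{j=b+1}^n(-q)^{-j}y_j .
\]
Decompose the two sums in \eqref{e.A} into cosets and use Step 1. This gives
\begin{align*}
(A_{b+1}\ot1_{a+1})(1_1\ot\iota)&\equiv q^b[b]!\,Y_1,\\
(1_{b+1}\ot A_{a+1})(\iota\ot1_1)&\equiv q^{-a-1}[a]!\sum_{j=0}^a(-q)^jy_{n-j}=(-1)^nq^b[a]!\,Y_2 .
\end{align*}
Since $s^{a+b}=(-1)^{n-1}$, Equation \eqref{e.Z} becomes $[a]![b]!(Y_1+Y_2)\equiv0$. The scalar is invertible. The same coset decomposition now gives
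\[
A_{n+1}=(-1)^{\binom n2}q^n\,(Y_1+Y_2)\circ(1_1\ot\kappa)\equiv0 .
\]

\emph{Step 3.} Bending and permuting the ends of $f$ are invertible operations, so we may assume that $f$ goes from $\uparrow^{m'}$ to $\uparrow^m$. Then $m-m'=nd$, where $d$ is the number of vertices $\iota$ minus the number of vertices $\kappa$ in each web of $f$. Suppose $d\ge0$; the other case is symmetric.

Every completion of $f$ has at least $d$ vertices $\kappa$ outside the cube. After dragging them next to the cube, it is a completion of $f\ot\kappa^{\ot d}$. This is an endomorphism of $\uparrow^m$. Relation \eqref{e.vertex} removes all its vertices, and then \eqref{e.homfly} reduces it to an element $h\in H_m$. As $\RT(h)=0$, (F1) and Step 2 show that $h$ is null.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{t.positive}
If $[k]!$ is invertible in $R$, then $K(\fS)=0$.
\end{theorem}
\begin{proof}
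Choose ideal arcs $c_1,\dots,c_r$ which cut $\fS$ into a polygon $P$ with edges $c_i',c_i''$. We show that the splitting map $\Theta:\cS(\fS)\to\cS(P)$ is injective.

\emph{Step 1: colors.} Let $\lambda=\sum m_j\varpi_j$ be dominant. Form a word by taking, in the order of increasing $j$, $m_j$ blocks $\uparrow^j$ if $j\le k$ and $m_j$ blocks $\downarrow^{n-j}$ if $j>k$. Each block has length at most $k$. Let $E_\lambda$ be the idempotent which puts $A_m/[m]!$ on each block of length $m$, and let $E'_\lambda$ be its half-turn.

The image $M_\lambda$ of $\RT(E_\lambda)$ is a tensor product of quantum exterior powers. Its weights are at most $\lambda$, and $\lambda$ has multiplicity one. By transposition, the same holds for the image $M'_\lambda$ of $\RT(E'_\lambda)$, with $\lambda^*$ in place of $\lambda$. Over a field, these comodules are tilting and have $T(\lambda)$ and $T(\lambda^*)$, respectively, as direct summands.

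Let $\bla=(\lambda_1,\dots,\lambda_r)$ be a tuple of dominant weights. A \emph{$\bla$-web} is a linear combination $f$ of unstated webs in $P$ with $E_{\lambda_i}$ attached at $c_i'$ and $E'_{\lambda_i}$ attached at $c_i''$. Assigning states gives a map
\[
[f]:\bigotimes_i(M_{\lambda_i}\ot M'_{\lambda_i})\to\cS(P)
\]
which respects all $2r$ coactions. Embed $P$ in a monogon, putting its edges in disjoint height intervals. This gives a linear map $\cS(P)\to\cS(\BP_1)=R$, whose composite with $[f]$ is the comodule map $\RT(f)$.

Let $\cH_\bla$ be the module formed by these maps $\RT(f)$. Gluing the edges of $P$ turns $f$ into a skein in $\fS$. By Proposition \ref{p.null} this defines a linear map
\[
\gl:\cH_\bla\to\cS(\fS).
\]
The images of these maps span $\cS(\fS)$. Indeed, for $n\ge3$ any web can be isotoped to meet each $c_i$ in a word $\uparrow^a\downarrow^b$. This is the word of $a\varpi_1+b\varpi_{n-1}$, whose idempotent is the identity. For $n=2$ we first reverse strands where necessary by inserting pairs of bivalent vertices.

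Let $\cN_\bla\subset\cH_\bla$ be spanned by the $\RT(f)$ for which $f$ factors near some $c_i'$ through $E_\mu$, or near some $c_i''$ through $E'_\mu$, with $\mu<\lambda_i$. Slide the part of $f$ between this idempotent and the edge across $c_i$. This shows that
\begin{equation}\label{e.slide}
\gl(\cN_\bla)\subset\sum_{\bmu<\bla}\gl(\cH_\bmu).
\end{equation}

By (S1), $\Theta(\gl f)$ is the value of $[f]$ on the tensor product of the matrices of the $E_{\lambda_i}$, each regarded as an element of $M_{\lambda_i}\ot M'_{\lambda_i}$. So its components have indices at most $\bla$. Let $\lt(f)$ be its component of index $\bla$. By \eqref{e.slide} we obtain a map
\[
\lt:\cH_\bla/\cN_\bla\to\cS(P).
\]

\emph{Step 2: $\lt$ is injective over a field.} List the $2r$ comodules $M_{\lambda_i},M'_{\lambda_i}$ as $M_1,\dots,M_{2r}$, in the order of the height intervals. We have $\lt(f)=[f](\xi_1\ot\cdots\ot\xi_{2r})$, where $\xi_j$ spans the top weight space of $M_j$. Suppose $\lt(f)=0$. The kernel of $[f]$ is stable under each of the $2r$ coactions, so it contains $\bigotimes M_j^\circ$. Hence $\RT(f)$ vanishes on $\bigotimes M_j^\circ$.

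The tensor product of the sequences in (F3) is a finite exact sequence
\[
0\to\bigotimes M_j^\circ\to C^0\to C^1\to C^2\to\cdots
\]
with tilting $C^m$, where
\[
C^0=\bigotimes_jM_j,\qquad C^1=\bigoplus_jM_1\ot\cdots\ot M_j^1\ot\cdots\ot M_{2r}.
\]
The map $\RT(f)$ factors through the image $Q$ of $C^0$ in $C^1$. The quotient $C^1/Q$ has the finite coresolution $C^2\to C^3\to\cdots$. Dimension shifting and (F3) give $\mathrm{Ext}^1(C^1/Q,R)=0$. Hence $\RT(f)$ extends from $Q$ to $C^1$.

It follows that $\RT(f)$ is a sum of $2r$ maps, the $j$-th of which factors through $M_j\to M_j^1$ in position $j$. If $M_j=M_{\lambda_i}$, then $M_j^1$ is a summand of a direct sum of comodules $M_\mu$ with $\mu<\lambda_i$. The same holds with primes. By (F2), all the maps in these factorizations come from webs. Thus $\RT(f)\in\cN_\bla$.

\emph{Step 3: $\lt$ is injective over $R$.} A $\bla$-web has equally many incoming and outgoing ends, say $m$ of each. Bend the ends and remove the vertices, as in Step 3 of Proposition \ref{p.null}. By (F1), this identifies the span of all maps $\RT(f)$ with these boundary words with $H_m/(A_{n+1})$. The module $\cH_\bla$ is the image of an idempotent operator on this span. It is therefore finitely generated, and its formation commutes with base change.

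The submodule $\cN_\bla$ is spanned by the same webs over every ring. Hence $\cH_\bla/\cN_\bla$ commutes with base change too. Since $\cS(P)$ is free, Step 2 and Lemma \ref{l.fibre} show that $\lt$ is injective.

\emph{Step 4.} Let $0\ne x\in\cS(\fS)$. Write $x=\sum_{\bla\in I}\gl(f_\bla)$, where $I$ is a finite downward closed set of dominant tuples, of the smallest possible size. Let $\bla$ be maximal in $I$. By \eqref{e.slide} and the minimality of $I$, we have $f_\bla\notin\cN_\bla$. The component of $\Theta(x)$ of index $\bla$ is $\lt(f_\bla)$, which is non-zero by Step 3.
\end{proof}

\section{Torsion in skein algebras}\label{s.torsion}

We now show that the hypothesis of Theorem \ref{t.positive} is necessary. Fix $\ell$ with $2\le\ell\le n/2$ and put $N=n-\ell$. We construct an element of the kernel for the annulus, and detect it modulo $[\ell]$ with an invariant coming from $GL_N$.

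\subsection{An element of the kernel}
Let $\BA$ be the twice-punctured sphere, and let $c$ be the arc that cuts it into a bigon. Let $\alpha_j\in\cS(\BA)$ be the closure of $A_j$, and let $\rev\alpha_j$ be the same skein with reversed orientation. As $N\ge\ell$, the element
\[
z_\ell=\alpha_N-\frac{[N]!}{[\ell]!}\,\rev\alpha_\ell
\]
is defined over $\Lambda$.

\begin{lemma}\label{l.z}
For every $R$ one has $\Theta_c(z_\ell)=0$.
\end{lemma}
\begin{proof}
It suffices to treat $R=\Lambda$. Since $\cO$ is free, we may pass to the field of fractions. For a skein $x$ put $\chi(x)=\sum_\mu\epsilon(\Theta_c(x)_\mu)t^\mu$. By Lemmas \ref{l.leading} and \ref{l.bigon}(c), $\chi(x)=0$ implies $\Theta_c(x)=0$.

If $x$ is the closure of a web $g$, the coefficient of $t^\mu$ in $\chi(x)$ is the trace of $\RT(g)$ on the $\mu$-weight space. The idempotent $A_j/[j]!$ projects onto the $j$-th exterior power. Let $e_j$ be the $j$-th elementary symmetric polynomial in $t^{w_1},\dots,t^{w_n}$. The product of these variables is $1$, so
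\[
\chi(\alpha_j)=[j]!\,e_j,\qquad\chi(\rev\alpha_j)=[j]!\,e_{n-j}.
\]
Hence $\chi(z_\ell)=0$.
\end{proof}

\subsection{A lattice of symmetric polynomials}
Let $D$ be an oriented link diagram in $\BA$. Cut it along $c$, apply the Reshetikhin--Turaev functor of the vector representation of $U_q(\mathfrak{gl}_N)$, compose with the action of $\mathrm{diag}(x_1,\dots,x_N)$, and take the trace. The result is a Laurent polynomial $\langle D\rangle\in\Lambda[x_1^{\pm1},\dots,x_N^{\pm1}]$. It is an invariant of framed links and is multiplicative under nesting. It satisfies
\[
\langle D_+\rangle-\langle D_-\rangle=(q-q^{-1})\langle D_0\rangle,
\]
a positive kink contributes $q^N$, and a trivial loop contributes $[N]$.

Put $\tau=q^{-2}$. For weakly decreasing $\lambda\in\BZ^N$, let $P_\lambda=P_\lambda(x;\tau)$ be the Hall--Littlewood polynomial \cite[Chapter III]{Ma}, extended to negative entries by $P_{\lambda+(1^N)}=x_1\cdots x_NP_\lambda$. These form a basis of the symmetric Laurent polynomials. One has $P_0=1$ and $P_\lambda(x^{-1})=P_{(-\lambda_N,\dots,-\lambda_1)}(x)$. Let $m_j(\lambda)$ be the number of entries of $\lambda$ equal to $j$, and put
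\[
b_\lambda=\prod_{j\ne0}[m_j(\lambda)]!,\qquad\mathcal L=\bigoplus_\lambda\Lambda\,b_\lambda P_\lambda .
\]

\begin{lemma}\label{l.lattice}
For every $D$ one has $\langle D\rangle\in\mathcal L$.
\end{lemma}
\begin{proof}
The relations above reduce $D$ to a linear combination of nested products of closed braids $\sigma_1\cdots\sigma_{r-1}$, with $r\ge1$ and either orientation \cite{Tu}. By the Frobenius formula for the Hecke algebra \cite{Ra}, these closed braids have the values $q^{r-1}P_{(r)}(x^{\pm1})$. The lattice $\mathcal L$ contains $1$ and is invariant under $x\mapsto x^{-1}$. So it suffices to show that $P_{(r)}\mathcal L\subset\mathcal L$.

The Pieri rule \cite[III, (5.7) and (5.8)]{Ma} reads
\[
P_\mu P_{(r)}=\sum_\lambda\frac{\prod_{j\in I}(1-\tau^{m_j(\lambda)})}{1-\tau}\,P_\lambda,\qquad I=\{j:m_j(\lambda)=m_j(\mu)+1\},
\]
where $\lambda/\mu$ runs over the horizontal strips of size $r$. It holds in this form when all entries of $\mu$ are positive, and hence for all $\mu$ by translation. The set $I$ is non-empty, and $m_j(\lambda)\le m_j(\mu)$ for $j\notin I$. The coefficient of $P_\lambda$ is thus divisible by $\prod_{j\in I}[m_j(\lambda)]$. Its product with $b_\mu$ is therefore divisible by $b_\lambda$.
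\end{proof}

Let $\psi(D)\in\Lambda$ be the coordinate of $\langle D\rangle$ along the basis vector $b_{(1^N)}P_{(1^N)}=[N]!\,x_1\cdots x_N$ of $\mathcal L$. It satisfies the same linear relations as $\langle D\rangle$.

\subsection{Non-vanishing}

\begin{proposition}\label{p.functional}
Let $R=\Lambda$. There is a linear map $\varphi:\cS(\BA)\to\Lambda/([\ell])$ such that $\varphi(z_\ell)$ is a unit.
\end{proposition}
\begin{proof}
Modulo $[\ell]$ we have $q^{2\ell}=1$ and $[n]=q^\ell[N]$. Put $\eta=sq^\ell$, so that $\eta^2=1$. Define $\varphi$ to be zero on every web that has a vertex. On a link diagram $D$ with writhe $w$ and with $d$ components, put
\[
\varphi(D)=\eta^{w+d}q^{-w/n}\psi(D).
\]
This is invariant under isotopy. We check the defining relations.

The parity of $w+d$ is the same for $D_+$, $D_-$ and $D_0$, so the first relation in \eqref{e.homfly} holds. A positive kink contributes $\eta q^{N-1/n}=sq^{n-1/n}$, and a trivial loop contributes $\eta[N]=s[n]$.

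In \eqref{e.vertex} the left side is sent to zero. So is the right side if there is a vertex elsewhere in the web. Otherwise the right side is a combination of links, all with the same parity of $w+d$. The factor $q^{-w/n}$ turns each $T_i$ into the braiding of $U_q(\mathfrak{gl}_N)$. Since $N<n$, the antisymmetrizer on $n$ strands acts as zero, and the right side is again sent to zero. Thus $\varphi$ is well defined.

The closure of the antisymmetrizer on $N$ strands has the $\mathfrak{gl}_N$-value $[N]!\,x_1\cdots x_N$. Hence $\varphi(\alpha_N)=\eta^N$. The values of the links in $\rev\alpha_\ell$ are homogeneous of degree $-\ell\ne N$, so $\varphi(\rev\alpha_\ell)=0$. Therefore $\varphi(z_\ell)=\eta^N$.
\end{proof}

\begin{theorem}\label{t.negative}
If $[k]!$ is not invertible in $R$, then $K(\fS)\ne0$. If $[k]!$ is not a zero divisor in $R$, then $K(\fS)$ consists of the elements annihilated by a power of $[k]!$. For $R=\Lambda$ it is the whole torsion submodule.
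\end{theorem}
\begin{proof}
Choose $\ell\le k$ such that $[\ell]$ is not invertible. Tensoring $\varphi$ with $R$ gives a linear map to the non-zero ring $R/([\ell])$ which sends $z_\ell$ to a unit. So $z_\ell\ne0$ in $\cS(\BA)$ over $R$.

Take arcs $c_1,\dots,c_r$ as in the proof of Theorem \ref{t.positive}. A path in $P$ from $c_1'$ to $c_1''$ closes up to a simple curve in $\fS$ meeting $c_1$ once. Identify a neighborhood of this curve with $\BA$. By the state sum formula and Lemma \ref{l.z}, the image of $z_\ell$ in $\cS(\fS)$ lies in $\ker\Theta_{c_1}=K(\fS)$.

Up to collars, the thickened surface $\fS$ is the thickened annulus with $r-1$ one-handles attached. These handles can be embedded in an outer collar of that solid torus. We obtain an embedding of the thickened $\fS$ in the thickened $\BA$ whose restriction to the thickened $\BA$ is isotopic to the identity. The relations \eqref{e.homfly} and \eqref{e.vertex} take place in balls, so this embedding induces a left inverse of $\cS(\BA)\to\cS(\fS)$. Hence the image of $z_\ell$ is non-zero.

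By Theorem \ref{t.positive}, every element of $K(\fS)$ vanishes when $[k]!$ is inverted, so it is annihilated by a power of $[k]!$. Conversely, the target of a splitting map is free. Hence any element annihilated by a non-zero-divisor of $R$ lies in $K(\fS)$.
\end{proof}

\begin{corollary}
For $n\ge4$ and $R=\BZ[\hat q^{\pm1}]$, the algebra $\cS(\fS)$ is neither a domain nor a free $R$-module.
\end{corollary}
\begin{proof}
It has non-zero torsion by Theorem \ref{t.negative}. Non-zero scalars are non-zero in $\cS(\fS)$, as one sees by applying a splitting map.
\end{proof}

\end{document}
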